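\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\def\co{\colon\thinspace}
\def\G{\Gamma}
\def\g{\gamma}
\def\a{\alpha}
\def\R{\mathbb R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Classification of horosphere quotients]{A short proof of the classification\\ of horosphere quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Belegradek and Kapovitch that, in pinched negative curvature, the horosphere quotients are exactly the total spaces of flat Euclidean vector bundles over compact infranilmanifolds. Beyond standard comparison geometry and differential topology, it uses only the Gromov--Ruh theorem on closed almost flat manifolds.
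\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a complete simply-connected Riemannian manifold whose sectional curvature lies between two negative constants, and let $z$ be a point at infinity of $X$. Suppose that a discrete torsion free group $\G$ of isometries of $X$ maps every horosphere centered at $z$ to itself. The nontrivial groups of this kind are the parabolic ones. If $H$ is one of these horospheres, then $H/\G$ is called a {\it horosphere quotient}, and the geodesics ending at $z$ identify $X/\G$ with $H/\G\times\R$. It is not assumed that $H/\G$ is compact, or that $\G$ is finitely generated.

An {\it infranilmanifold}, which also need not be compact, is a manifold $G/\G$, where $G$ is a simply-connected nilpotent Lie group and $\G$ is a discrete torsion free subgroup of $G\rtimes K$ for some compact $K\le\Aut(G)$. Our purpose is to give a simpler proof of the following result of I.~Belegradek and V.~Kapovitch~\cite{BK}.

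\begin{thm}\label{main}
Up to diffeomorphism, the following classes of manifolds coincide:
\begin{enumerate}
\item horosphere quotients;
\item infranilmanifolds;
\item total spaces of flat Euclidean vector bundles over compact infranilmanifolds.
\end{enumerate}
\end{thm}

As explained in~\cite{BK}, this theorem and a result of M.~Burger and V.~Schroeder~\cite{BuSc} classify the complete pinched negatively curved manifolds with amenable fundamental group. Apart from the M\"obius band, they are the products of $\R$ with the manifolds in (3).

The difficult implication is $(1)\Rightarrow(3)$. For compact horosphere quotients it is a well-known consequence of the following theorem of M.~Gromov~\cite{Gro} and E.~Ruh~\cite{Ruh}.

\begin{thm}\label{GR}
For each $k$ there is $\epsilon_k>0$ such that every closed connected smooth Riemannian $k$-manifold with $|\sec|\cdot\diam^2<\epsilon_k$ is diffeomorphic to an infranilmanifold.
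\end{thm}

For noncompact quotients the proof in~\cite{BK} needs much more. It uses the N-structures of J.~Cheeger, K.~Fukaya and Gromov~\cite{CFG}, a theory that contains Theorem~\ref{GR}. It also uses the Margulis lemma, B.~Bowditch's theorem~\cite{Bow} that $\G$ is finitely generated, approximate square roots in nilpotent groups, limit metrics of low regularity, and concave functions on Alexandrov spaces. We know of no other proof in the literature.

The proof below needs none of these additional tools. We construct a closed almost flat submanifold of $H/\G$ by an explicit formula, and apply Theorem~\ref{GR} once, to that submanifold. Since $\G$ turns out to be the fundamental group of a compact infranilmanifold, Bowditch's theorem for torsion free parabolic groups becomes a consequence of the proof.

Several of our ideas come from earlier work. The rotation homomorphism is due to Bowditch~\cite{Bow}. From~\cite{BK} we keep the plan of finding a compact core and a product structure outside it, and the observation that all limiting rotations are realized by elements of small displacement. Section~\ref{sec: converse} streamlines the warped product construction of~\cite{BK, BK2}, which goes back to Z.~Shen~\cite{Shen}.

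In nonnegative Ricci curvature, J.~Pan~\cite{Pan1, Pan2} proved finite generation by showing that all limit orbits are Euclidean subspaces of one dimension, and H.~Huang~\cite{Hua} used the persistence of Euclidean factors across scales. Proposition~\ref{prop: linear} is an analogue of these results, with a different and elementary proof. Averaging local models into a submanifold is a standard device, see~\cite[Appendix B]{KL} and~\cite{FIKLN}. Equivariant averaging also appears in J.~Wang's recent construction of local collapsing structures from approximate groups~\cite{Wang}. Section~\ref{sec: collar} adapts the critical point argument of K.~Grove and K.~Shiohama~\cite{GS}.

Horospheres are in general only $C^2$, so the diffeomorphisms we construct are $C^1$. This suffices, because every $C^r$ manifold with $r\ge1$ has a compatible smooth structure, and $C^1$-diffeomorphic smooth manifolds are diffeomorphic~\cite[Chapter 2]{Hir}. We ignore the trivial case $\dim X=1$.

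\section{Sketch of the proof of $(1)\Rightarrow(3)$}

Let $p_t$ move with unit speed along a geodesic towards $z$, and look at the orbit $\G p_t$ at the scale $1/t$. This scale tends to zero, so $X$ looks Euclidean near $p_t$. On the other hand, it is much larger than the displacement of any fixed element of $\G$, which decays exponentially. It follows that the subsequential limits of the rescaled orbits are closed subgroups of $\R^n$, where $n=\dim X-1$. They are invariant under the rotation homomorphism $\rho\co\G\to O(n)$.

Increasing $t$ by a fixed amount contracts these subgroups by an injective linear map. Therefore an orbit that is fairly dense in a $k$-plane stays so forever. Taking $k$ as large as possible, we find that every limit is a $k$-plane. This one observation replaces both finite generation and the injectivity radius estimate of~\cite{BK}.

Thus for large $t$ the orbit is close, near $p_t$, to a $\rho(\G)$-invariant subspace $V\subset\R^n$. Averaging the projection to $W=V^\perp$ over $\G$ gives an equivariant submersion $F$ from a neighborhood of the orbit in the horosphere to $W$. If $S=F^{-1}(0)$, then $S/\G$ is closed and almost flat. Its normal bundle is $(S\times W)/\G$, which is flat by construction.

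Finally, every point of a horosphere, when pushed towards $z$, eventually comes within distance $1/t$ of the orbit. The time at which this happens is a proper function without critical points outside a tube around $S$. Hence $H/\G$ is diffeomorphic to the interior of the tube modulo $\G$.

\section{Busemann flow and rotation homomorphism}

In Sections 3--7 we fix $X$, $z$, $\G$ as in the introduction, with $\dim X=n+1$. We normalize the metric $g$ so that $-a^2\le\sec\le-1$, where $a\ge1$. The letter $C$ stands for various constants that depend only on $n$ and $a$.

Let $t\mapsto p_t$ be a unit speed geodesic that tends to $z$ as $t\to\infty$. Put $b(x)=\lim_{t\to\infty}(t-d(x,p_t))$ and $H_t=b^{-1}(t)$, so that $p_t\in H_t$. By~\cite{HIH}, the function $b$ is $C^2$, the integral curves of $\nabla b$ are the unit speed geodesics ending at $z$, and
\begin{equation}\label{hess}
g-db^2\ \le\ -\nabla^2b\ \le\ a\,(g-db^2).
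\end{equation}
The flow $\varphi_s$ of $\nabla b$ is $C^1$, commutes with $\G$, and maps $H_t$ onto $H_{t+s}$. It identifies $X$ with $H_t\times\R$, so $H_t$ is contractible.

\begin{lem}\label{lem: contraction}
Let $x,y$ lie on the same horosphere $H_t$. If $d(x,y)\le\frac1{2a}$, then
\[
e^{-as}d(x,y)\le d(\varphi_sx,\varphi_sy)\le e^{-s/2}d(x,y)\quad\text{for all } s\ge0.
\]
For arbitrary $x,y\in H_t$ we have $d(\varphi_sx,\varphi_sy)=O(e^{-s/2})$ as $s\to\infty$.
\end{lem}
\begin{proof}
Let $\sigma\co[0,\ell]\to X$ be the unit speed segment from $\varphi_sx$ to $\varphi_sy$, and let $\beta=b\circ\sigma$. The first variation formula gives $d\ell/ds=\int_0^\ell\beta''$. Since $\beta'$ vanishes somewhere and $|\beta''|\le a$, we have $|\beta'|\le\frac12$ whenever $\ell\le\frac1{2a}$. In that case \eqref{hess} gives $-a\ell\le d\ell/ds\le-\frac34\ell$, which proves the first claim. For the second, join $x$ to $y$ by a finite chain in $H_t$ with steps $\le\frac1{2a}$.
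\end{proof}

Choose a parallel orthonormal frame $e_0,\dots,e_n$ along $p_t$ with $e_0=\nabla b$. It identifies each $T_{p_t}X$ with $\R^{n+1}=\R e_0\oplus\R^n$, and we regard $O(n)$ as the stabilizer of $e_0$. For $\g\in\G$, let $\rho_t(\g)\in O(n+1)$ be the differential of $\g$ at $p_t$ followed by parallel transport along the segment from $\g p_t$ to $p_t$. The next lemma is a special case of~\cite[Section 3]{Bow}, and we include its proof.

\begin{lem}\label{lem: rotation}
The limit $\rho(\g)=\lim_{t\to\infty}\rho_t(\g)$ exists and defines a homomorphism $\rho\co\G\to O(n)$. If $d(p_t,\g p_t)\le\frac1{2a}$, then $|\rho_t(\g)-\rho(\g)|\le C\,d(p_t,\g p_t)$.
\end{lem}
\begin{proof}
Since the curvature is bounded, parallel transport around the boundary of a disk differs from the identity by at most $C$ times the area of the disk~\cite[Section 6]{BuKa}. For $t<t'$, the maps $\rho_t(\g)$ and $\rho_{t'}(\g)$ differ by the transport around the quadrilateral swept out by the segments $[p_s,\g p_s]$, $t\le s\le t'$. The variation fields of these segments are Jacobi fields with unit end values, so by convexity they have norm $\le1$. Thus
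\[
|\rho_t(\g)-\rho_{t'}(\g)|\le C\int_t^{t'}d(p_s,\g p_s)\,ds,
\]
and Lemma~\ref{lem: contraction} yields both the limit and the estimate.

The maps $\rho_t(\a\beta)$ and $\rho_t(\a)\rho_t(\beta)$ differ by the transport around the triangle with vertices $p_t$, $\a p_t$, $\a\beta p_t$. Its diameter tends to zero, so $\rho$ is a homomorphism. Finally, $\rho(\g)$ fixes $e_0$, because $\g$ preserves $\nabla b$ and $|\nabla^2b|\le a$.
\end{proof}

\section{Rescaling along the geodesic}

For $t\ge 1$ let $g_t=t^2g$ and $d_t=t\,d$, and let $B_t(R)$ be the open $d_t$-ball of radius $R$ about $p_t$. Norms of derivatives of maps defined on $B_t(R)$ refer to $g_t$. The symbol $o(1)$ denotes a quantity that tends to zero as $t\to\infty$, uniformly in all other variables once $R$ is fixed.

Define
\[
v_t(\g)=t\exp_{p_t}^{-1}(\g p_t)\in\R^{n+1},
\]
so that $|v_t(\g)|=d_t(p_t,\g p_t)$. By Lemma~\ref{lem: contraction},
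\begin{equation}\label{fixed}
v_t(\g)\to0\ \text{ as }t\to\infty,\quad\text{for each fixed }\g\in\G.
\end{equation}
As coordinates near $p_t$ we use the map $\xi_t=(\xi_t^0,\dots,\xi_t^n)$, where
\[
\xi^0_t=t\,(b-t),\qquad \xi_t^i=t\,\big(1-d(\,\cdot\,,\exp_{p_t}e_i)\big)\quad\text{for } 1\le i\le n.
\]
Note that $\xi_t^{-1}(\R^n)=H_t$ and $\xi_t(p_t)=0$. The differential of $\xi_t$ at $p_t$ is multiplication by $t$, which is an isometry for $g_t$. By \eqref{hess} and Hessian comparison for distance functions, $|\nabla^2\xi_t|\le C/t$ on $B_t(t/2)$.

\begin{lem}\label{lem: chart}
Fix $R>0$.
\begin{enumerate}
\item[(a)] At each point of $B_t(R)$ the map $d\xi_t$ is within $o(1)$ of a linear isometry, and for $x,y\in B_t(R)$,
\[
\xi_t(y)-\xi_t(x)=d\xi_t(\exp_x^{-1}y)+o(1)\,d_t(x,y).
\]
Hence $\xi_t$ maps $B_t(R)$ by a $(1+o(1))$-bi-Lipschitz $C^2$ diffeomorphism onto an open set that contains the ball of radius $R-o(1)$ about $0$. The same holds for any map that is $o(1)$-close to $\xi_t$ in $C^2(B_t(R))$.
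\item[(b)] If $|v_t(\g)|\le R$, then $\xi_t(\g p_t)=v_t(\g)+o(1)$, and
\[
\xi_t\circ\g=\rho(\g)\,\xi_t+v_t(\g)+o(1)\quad\text{in }C^2(B_t(R)).
\]
\item[(c)] If $|v_t(\a)|,|v_t(\beta)|\le R$, then $v_t(\a\beta)=v_t(\a)+\rho(\a)v_t(\beta)+o(1)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Balls in $X$ are convex, so the first sentence follows by integrating the Hessian bound along segments. It shows that $\xi_t$ is an open bi-Lipschitz embedding that sends points near the boundary of $B_t(R)$ outside the ball of radius $R-o(1)$. So its image contains that ball. The argument survives a perturbation of size $o(1)$ in $C^2$.

(b) The first formula is (a) with $x=p_t$. Hence $\xi_t\circ\g-\rho(\g)\xi_t-v_t(\g)$ has value $o(1)$ at $p_t$. By the Hessian bound, its differential at $p_t$ is $(\rho_t(\g)-\rho(\g))\,d\xi_t+o(1)$, which is $o(1)$ by Lemma~\ref{lem: rotation}. Its Hessian is $o(1)$ on all of $B_t(R)$, and integration along segments gives the claim.

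(c) Apply (b), with a larger $R$, to $\g=\a$ at the point $\beta p_t$.
\end{proof}

\section{Limit orbits are linear subspaces}

We say that closed subsets $A_i$ of a Euclidean space, each containing $0$, {\it converge} to a closed set $A$ if $\dist(\cdot,A_i)\to\dist(\cdot,A)$ uniformly on bounded sets. Then every point of $A$ is the limit of a sequence $x_i\in A_i$, and $A$ contains all accumulation points of all such sequences. By the Arzel\`a--Ascoli theorem, the closed sets containing $0$ form a compact metrizable space.

Let $A_t=v_t(\G)$, a closed subset of $\R^{n+1}$. A {\it limit orbit} is the limit of a sequence $A_{t_i}$ with $t_i\to\infty$. Limit orbits lie in $\R^n$, because $\xi_t(\g p_t)\in\R^n$.

\begin{lem}\label{lem: subgroup}
Every limit orbit is a $\rho(\G)$-invariant additive subgroup of $\R^n$. Moreover, suppose that $A_{t_i}\to A$ and $A_{t_i+s_i}\to A'$, where $t_i\to\infty$, $s_i\ge0$ and $s_i\to s<\infty$. If $A$ contains $k$ linearly independent vectors of length $\le\lambda$, then $A'$ contains $k$ linearly independent vectors of length $\le e^{-s/2}\lambda$.
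\end{lem}
\begin{proof}
Put $w_i(\g)=(v_{t_i}(\g),v_{t_i+s_i}(\g))$. After passing to a subsequence, the sets $w_i(\G)$ converge to a closed set $E\subset A\times A'$. Let $O(n)$ act diagonally on pairs. Then the maps $w_i$ satisfy \eqref{fixed} and the product rule of Lemma~\ref{lem: chart}(c).

We first show that $E$ is a $\rho(\G)$-invariant group. Suppose that $w_i(\a_i)\to x$ and $w_i(\beta_i)\to y$. For fixed $\g$ we have $w_i(\g\beta_i)\to\rho(\g)y$, which proves invariance. Next, pass to a subsequence along which $\rho(\a_i)$ converges to some $Q$ in the compact group $\overline{\rho(\G)}$. By \eqref{fixed} and a diagonal argument, there are $\sigma_i\in\G$ with $\rho(\sigma_i)\to Q^{-1}$ and $w_i(\sigma_i)\to0$. Replacing $\a_i$ by $\a_i\sigma_i$ does not change $x$, so we may assume that $Q$ is the identity. The sequence $w_i(\a_i^{-1}\beta_i)$ is bounded by the triangle inequality, and
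\[
w_i(\beta_i)=w_i(\a_i)+\rho(\a_i)\,w_i(\a_i^{-1}\beta_i)+o(1).
\]
Therefore $y-x\in E$, as required.

By Lemma~\ref{lem: contraction}, and since $(t_i+s_i)/t_i\to1$, the set $E$ projects onto $A$ and lies in the closed cone
\[
\{(u,u')\,:\ e^{-as}|u|\le|u'|\le e^{-s/2}|u|\}.
\]
The first fact, applied with $s_i=0$, shows that every limit orbit is an invariant subgroup. Since $E$ is a group, the cone contains all rational linear combinations of elements of $E$, and hence the whole linear span of $E$. This span is thus the graph of an injective linear map of norm $\le e^{-s/2}$, which is defined on the span of $A$ and takes $A$ into $A'$.
\end{proof}

\begin{prop}\label{prop: linear}
There are an integer $k$ and $\rho(\G)$-invariant $k$-dimensional subspaces $V_t\subset\R^n$ such that $\dist(\cdot,A_t)=\dist(\cdot,V_t)+o(1)$ on every bounded set.
\end{prop}
\begin{proof}
Let $k$ be the largest dimension of the span of a limit orbit. We show that every limit orbit is a $k$-dimensional subspace. This suffices, because by compactness the distance from $A_t$ to the set of limit orbits tends to zero, so that we can take $V_t$ to be a nearest limit orbit. We may assume that $k\ge1$.

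For a closed set $A\ni0$ put
\[
\delta(A)=\min_V\ \max\{\dist(v,A)\,:\ v\in V,\ |v|\le1\},
\]
where $V$ runs over the $k$-dimensional subspaces of $\R^{n+1}$. The function $\delta$ is continuous. If a subgroup $A$ contains $k$ independent vectors of length $\le\lambda$, then it contains the lattice they generate, so $\delta(A)\le k\lambda$. Applying Lemma~\ref{lem: subgroup} with arbitrarily large $s$ to a limit orbit whose span has dimension $k$, we get
\begin{equation}\label{liminf}
\liminf_{t\to\infty}\delta(A_t)=0.
\end{equation}

Fix $s_0$ with $k(2k+1)e^{-s_0/2}<1$, and let $0<\eta\le\frac1{2k}$. We claim that for all large $t$,
\begin{equation}\label{trap}
\delta(A_t)\le\eta\quad\Longrightarrow\quad\delta(A_{t+s})\le\eta\ \text{ for all } s\in[s_0,2s_0].
\end{equation}
Otherwise there are limit orbits $A$, $A'$ as in Lemma~\ref{lem: subgroup} with $s\ge s_0$ and $\delta(A)\le\eta\le\delta(A')$. Take an orthonormal basis $f_1,\dots,f_k$ of a subspace that realizes $\delta(A)$, and choose $u_j\in A$ with $|u_j-2k\eta f_j|\le\eta$. The $u_j$ have length $\le(2k+1)\eta$. They are independent, since $|\sum c_ju_j|\ge2k\eta|c|-\eta\sum|c_j|>0$ for $c\ne0$. Lemma~\ref{lem: subgroup} now gives $\delta(A')\le k(2k+1)e^{-s_0/2}\eta<\eta$, a contradiction.

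Every number $\ge s_0$ is a sum of numbers in $[s_0,2s_0]$, so \eqref{liminf} and \eqref{trap} imply that $\delta(A_t)\to0$. Hence every limit orbit contains the unit ball of a $k$-dimensional subspace. Being a group, it contains that subspace, and by the choice of $k$ it contains nothing else.
\end{proof}

\section{A compact core with flat normal bundle}\label{sec: core}

In this section $t$ is large, and we often omit it from the notation. Let $W$ be the orthogonal complement of $V=V_t$ in $\R^n$, and let $\pi\co\R^{n+1}\to W$ be the orthogonal projection, which commutes with $\rho(\G)$. Put $r(x)=d_t(x,\G p_t)$ and $U=\{x\in H_t: r(x)<3\}$. Proposition~\ref{prop: linear} and Lemma~\ref{lem: chart} show that
\begin{equation}\label{near}
r=|\pi\xi|+o(1)\ \text{ on }H_t\cap B_t(R),\quad\text{for each fixed }R.
\end{equation}

Fix a smooth function $\chi\co\R\to[0,1]$ that equals $1$ on $(-\infty,4]$ and $0$ on $[5,\infty)$. For $x\in X$ with $r(x)<3$ define
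\[
\chi_\g(x)=\chi(d_t(x,\g p_t)),\qquad
\psi_\g=\frac{\chi_\g}{\sum_{\a\in\G}\chi_\a},\qquad
F(x)=\sum_{\g\in\G}\psi_\g(x)\,\rho(\g)\,\pi\xi(\g^{-1}x).
\]
The sums are locally finite. The map $F$ takes values in $W$ and satisfies $F\circ\g=\rho(\g)F$ for all $\g\in\G$.

\begin{lem}\label{lem: F}
We have $F=\pi\xi+o(1)$ in $C^2(B_t(3))$. Consequently $F|_U$ is a submersion, and $|F|=r+o(1)$ on $U$.
\end{lem}
\begin{proof}
Let $m(R)$ be the number of $\g\in\G$ with $|v_t(\g)|\le R$. The ball $B_t(9)$ is covered by $C$ sets of $d_t$-diameter $\le1$, and each of them contains at most $m(1)$ points of $\G p_t$. So $m(8)\le C\,m(1)$. On $B_t(3)$ the denominator of $\psi_\g$ is at least $m(1)$, and $\chi_\g$ vanishes unless $|v_t(\g)|\le8$. By Hessian comparison the $\chi_\g$ have $C^2$ norm $\le C$. It follows that the sum of the $C^2$ norms of the $\psi_\g$ on $B_t(3)$ is at most $C$.

If $|v_t(\g)|\le8$, then Lemma~\ref{lem: chart}(b) and Proposition~\ref{prop: linear} give
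\[
\rho(\g)\,\pi\xi\circ\g^{-1}-\pi\xi=\rho(\g)\,\pi v_t(\g^{-1})+o(1)=o(1)\quad\text{in }C^2(B_t(3)).
\]
Multiplying by $\psi_\g$ and summing proves the first claim. The others follow on $H_t\cap B_t(3)$ from Lemma~\ref{lem: chart}(a) and \eqref{near}, and then on all of $U$ by equivariance.
\end{proof}

Define
\[
S=\{x\in U: F(x)=0\},\qquad D=\{x\in U:|F(x)|\le\tfrac12\}.
\]
By Lemma~\ref{lem: F} these $\G$-invariant sets are closed in $X$, the quotient $S/\G$ is a closed $C^2$ manifold, and $D/\G$ is a compact domain in $H_t/\G$ with $C^2$ boundary. Moreover, $r<1$ on $D$, and $r\ge\frac14$ on $H_t\setminus\Int D$.

\begin{prop}\label{prop: core}
For large $t$, the manifold $S/\G$ is diffeomorphic to a compact infranilmanifold, and $\Int D/\G$ is diffeomorphic to the flat Euclidean vector bundle $(S\times W)/\G$ over $S/\G$, where $\G$ acts on $W$ by $\rho$.
\end{prop}
\begin{proof}
The map $\zeta=\xi+F-\pi\xi$ is $o(1)$-close to $\xi$ in $C^2(B_t(3))$, so Lemma~\ref{lem: chart}(a) applies to it. We have $\zeta^0=\xi^0$ and $\pi\zeta=F$, and therefore $S\cap B_t(3)=\zeta^{-1}(V)$. Since $r=o(1)$ on $S$, the $\zeta$-preimage of the unit ball of $V$ projects onto $S/\G$. Thus $S/\G$ is nonempty and connected, and has intrinsic $g_t$-diameter $\le3$.

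Since $\nabla^2\zeta=o(1)$, the second fundamental form of $S$ in $(X,g_t)$ is $o(1)$. The curvature of $g_t$ is $o(1)$ as well. Approximate the embedding $S/\G\to X/\G$ in the $C^2$ topology by a smooth embedding~\cite[Chapter 2]{Hir}. For a close enough approximation, the induced metric has diameter $\le4$ and, by the Gauss equation, curvature $o(1)$. So the first claim follows from Theorem~\ref{GR}. (If $k\le1$, then $S/\G$ is a point or a circle.)

For $w\in W$, let $\tilde w$ be the $C^1$ vector field on $U$ that is orthogonal to the fibers of $F|_U$ and satisfies $dF(\tilde w)=w$. For $x\in S$ and $|w|<\frac12$, let $\Phi(x,w)$ be the image of $x$ under the time one flow of $\tilde w$. This point exists because $D/\G$ is compact, and $F(\Phi(x,w))=w$. The map $\Phi$ is a $C^1$ diffeomorphism onto $\Int D$, since its inverse is obtained by flowing a point $y$ backwards along the lift of $F(y)$. It is equivariant because $\g$ takes $\tilde w$ to the lift of $\rho(\g)w$. Stretching the ball $\{|w|<\frac12\}$ radially onto $W$ completes the proof.
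\end{proof}

We also record that one can move away from the orbit.

\begin{lem}\label{lem: outward}
Let $t$ be large, and let $y\in H_t$ satisfy $\frac14\le r(y)\le1$. Then there is $Z\in T_yH_t$ along which $|F|$ has positive derivative, and so does $d_t(\cdot,q)$ for every point $q\in\G p_t$ nearest to $y$.
\end{lem}
\begin{proof}
By equivariance we may assume that $y\in B_t(2)$, so that $q\in B_t(3)$. Put $w=\pi\xi(y)$. By \eqref{near} we have $|w|\ge\frac14-o(1)$ and $\pi\xi(q)=o(1)$. Define $Z$ by $d\xi(Z)=w$; it is tangent to $H_t$ because $w\in\R^n$. By Lemma~\ref{lem: F}, the derivative of $\frac12|F|^2$ along $Z$ is $|w|^2+o(1)$. By Lemma~\ref{lem: chart}(a), the derivative of $\frac12d_t(\cdot,q)^2$ along $Z$ is
\[
-g_t(\exp_y^{-1}q,Z)=\langle\xi(y)-\xi(q),w\rangle+o(1)=|w|^2+o(1).\qedhere
\]
\end{proof}

\section{The complement of the core is a collar}\label{sec: collar}

Fix $t_0\ge2a$ so large that the conclusions of Section~\ref{sec: core} hold for all $t\ge t_0$. Write $H=H_{t_0}$ and $M=H/\G$, and let $\bar D=D/\G\subset M$ be the compact domain constructed at time $t_0$. All the quotients $H_t/\G$ are diffeomorphic via the flow $\varphi$. So the following proposition and Proposition~\ref{prop: core} together prove $(1)\Rightarrow(3)$.

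\begin{prop}\label{prop: collar}
The manifold $M$ is diffeomorphic to $\Int\bar D$.
\end{prop}
\begin{proof}
For $x\in H$ and $t\ge t_0$ put
\[
u_\g(x,t)=d_t(\varphi_{t-t_0}x,\g p_t),\qquad u(x,t)=\min_{\g\in\G}u_\g(x,t).
\]
Locally only finitely many $\g$ matter in the minimum, and each $u_\g$ is $C^1$ where it is positive. By Lemma~\ref{lem: contraction}, $u(x,t)\to0$ as $t\to\infty$. By the same lemma, if $u(x,t)\le1$ and $s>0$, then $u(x,t+s)\le(1+s/t)e^{-s/2}<1$. Let
\[
\tau(x)=\min\{t\ge t_0: u(x,t)\le1\}.
\]
Then $\{\tau\le t\}=\{u(\cdot,t)\le1\}$ for $t\ge t_0$, and $\{\tau<t\}=\{u(\cdot,t)<1\}$ for $t>t_0$. The former sets are closed and compact modulo $\G$, and the latter are open. So $\tau$ is a continuous proper function on $M$, and so is
\[
h(x)=\tau(x)+u(x,\tau(x)).
\]
Explicitly, $h=t_0+u(\cdot,t_0)$ where $u(\cdot,t_0)\le1$, and $h=\tau+1$ elsewhere.

Let $x\in H\setminus\Int D$ and $t=\tau(x)$, so that $\frac14\le u(x,t)\le1$. Call a vector in $T_xH$ {\it outward} if $u_\g(\cdot,t)$ has positive derivative along it for every $\g$ with $u_\g(x,t)=u(x,t)$. This condition is $\G$-invariant, convex on each tangent space, and open. Outward vectors exist: apply Lemma~\ref{lem: outward} at time $t$ to the point $\varphi_{t-t_0}x$, and pull $Z$ back by $\varphi_{t-t_0}$. If $x\in\partial D$, then $t=t_0$, and this vector also points out of $D$. A partition of unity now gives a $C^1$ vector field $Y$ on $M$ that is outward on $M\setminus\Int\bar D$ and points out of $\bar D$ along $\partial\bar D$. Multiplying $Y$ by a positive function, we make it complete.

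We claim that $h$ strictly increases along the trajectories of $Y$ in $M\setminus\Int\bar D$. Let $x(s)$ be a lift of such a trajectory, with $x(0)=x$ and $\tau(x)=t$. Since $Y$ is outward, $u(x(s),t)>u(x,t)$ for small $s>0$. If $u(x,t)=1$, this gives $\tau(x(s))>t$ and $h(x(s))=\tau(x(s))+1>h(x)$. If $u(x,t)<1$, then $t=t_0$ and $h=t_0+u(\cdot,t_0)$ near $x$, so again $h(x(s))>h(x)$. As $h$ is continuous and $x$ is an arbitrary point of the trajectory, the claim follows.

Suppose that the backward trajectory of a point never meets $\bar D$. Then it stays in a compact sublevel set of $h$. Its limit set is a nonempty union of trajectories in $M\setminus\Int\bar D$ on which $h$ is constant, contrary to the claim. So every point outside $\bar D$ flows backwards to $\partial\bar D$. No trajectory meets $\partial\bar D$ twice, because $Y$ points out of $\bar D$. Hence the flow of $Y$ defines an open $C^1$ embedding $\partial\bar D\times\R\to M$. It maps $\partial\bar D\times[0,\infty)$ onto $M\setminus\Int\bar D$, and $\partial\bar D\times(-\infty,0)$ into $\Int\bar D$.

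Choose a diffeomorphism $\R\to(-\infty,0)$ that is the identity on $(-\infty,-1]$. Applying it to the $\R$-factor and extending by the identity, we get a diffeomorphism $M\to\Int\bar D$.
\end{proof}

\section{From flat bundles back to horosphere quotients}\label{sec: converse}

\begin{proof}[Proof of $(3)\Rightarrow(2)$]
A flat Euclidean bundle over the infranilmanifold $G/\G$, where $\G\le G\rtimes K$, has the form $(G\times\R^l)/\G$ for a homomorphism $\G\to O(l)$. This action realizes $\G$ as a discrete subgroup of $(G\times\R^l)\rtimes(K\times O(l))$, so the total space is an infranilmanifold.
\end{proof}

A discrete subgroup of $G\rtimes K$ acts properly on $G$. So the remaining implication $(2)\Rightarrow(1)$ follows from the next proposition.

\begin{prop}
Let $G$ be a simply-connected nilpotent Lie group, and let $K\le\Aut(G)$ be compact. Then $G\times\R$ has a complete $G\rtimes K$-invariant metric of pinched negative curvature in which the slices $G\times\{r\}$ are concentric horospheres.
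\end{prop}
\begin{proof}
Let $\mathfrak g=\mathfrak g_1\supset\dots\supset\mathfrak g_{m+1}=0$ be the lower central series of the Lie algebra of $G$. It is $K$-invariant, and $[\mathfrak g_i,\mathfrak g_j]\subset\mathfrak g_{i+j}$. Fix a $K$-invariant inner product on $\mathfrak g$. Choose an orthonormal basis $\{X_\a\}$ such that each $X_\a$ lies in some $\mathfrak g_i\cap\mathfrak g_{i+1}^\perp$, and denote this $i$ by $i_\a$. Put
\[
f_\a(r)=r+(i_\a-1)\log(1+e^r).
\]
With $\theta=e^r/(1+e^r)$ we have $f_\a'=1+(i_\a-1)\theta$ and $f_\a''=(i_\a-1)\theta(1-\theta)$, so
\begin{equation}\label{fbounds}
1\le f_\a'\le m,\qquad 0\le f_\a''\le f_\a'-1.
\end{equation}
Regard the $X_\a$ as left-invariant fields. For a constant $\lambda\ge 1$, declare the fields $E_0=\partial_r$ and $E_\a=\lambda^{-1}e^{f_\a}X_\a$ to be orthonormal. The resulting metric on $G\times\R$ is $G\rtimes K$-invariant, because $f_\a$ depends only on $i_\a$. It is complete, because over bounded intervals of $r$ it is bi-Lipschitz to a product metric.

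If $c_{\a\beta}^\g$ are the structure constants of $\mathfrak g$, then
\[
[E_0,E_\a]=f_\a'E_\a,\qquad
[E_\a,E_\beta]=\lambda^{-1}\sum_\g c_{\a\beta}^\g\, e^{f_\a+f_\beta-f_\g}E_\g.
\]
When $c_{\a\beta}^\g\ne0$ we have $i_\g\ge i_\a+i_\beta$, and so $f_\a+f_\beta-f_\g\le r-\log(1+e^r)<0$. Together with \eqref{fbounds}, this shows that the coefficients of $[E_\a,E_\beta]$ and their first derivatives along the frame are $O(1/\lambda)$, uniformly on $G\times\R$.

By the Koszul formula, the curvature components in an orthonormal frame are universal polynomials in the bracket coefficients and their first derivatives along the frame. Hence they differ by $O(1/\lambda)$ from the components obtained by setting all $c_{\a\beta}^\g=0$. The latter belong to the metric $dr^2+\sum_\a e^{-2f_\a}dx_\a^2$. Its curvature operator is diagonal in the basis of coordinate planes, whose sectional curvatures are $-f_\a'f_\beta'$ and $f_\a''-(f_\a')^2$. By \eqref{fbounds} these numbers lie in $[-m^2,-1]$. So our metric has pinched negative curvature when $\lambda$ is large.

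Finally, $|\nabla r|=1$, so the $r$-lines are unit speed geodesics. The length of a fixed curve of $G$, measured in $G\times\{s\}$, tends to zero as $s\to\infty$. Therefore $s-d((x,r),(1,s))\to r$ as $s\to\infty$. Thus $-r$ is a Busemann function, and its level sets are concentric horospheres.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
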